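\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\AAA}{\mathbb A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CH}{\mathcal H}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CU}{\mathcal U}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ev}{\operatorname{ev}}

\title[The irreducibility of Hurwitz spaces]{A short proof of the irreducibility of Hurwitz spaces in arbitrary characteristic}
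\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2025, Christ, He, and Tyomkin proved that the Hurwitz spaces of simple coverings of the projective line are irreducible over every algebraically closed field, removing the bound on the characteristic from Fulton's theorem of 1969. Their argument passes through Severi varieties and tropical geometry. We give a short direct proof that needs only stable reduction and basic deformation theory. A genus count shows that every component degenerates to a nodal union of copies of the line. Such unions are smooth points of the space of stable maps, and any two of them are connected by sliding edges in their dual graphs.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we give a new proof that the Hurwitz space $H_{g,d}$ is irreducible in every characteristic. The points of $H_{g,d}$ are the \emph{simple} coverings $f\colon C\to\PP^1$ of degree $d$ by smooth connected projective curves of genus $g$. A covering is simple if it is separable and each fiber contains at most one ramification point, of local degree $2$. In characteristic $2$ one also requires, following \cite{CHT25}, that $\Omega_{C/\PP^1}$ have length $2$ at each ramification point.

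Over the complex numbers, the irreducibility was proved by Hurwitz in 1891 \cite{Hur91}, building on monodromy computations of L\"uroth and Clebsch. In 1969, Fulton \cite{Ful69} transferred it to characteristics larger than $d$ by specialization. In smaller characteristics, a simple covering can become inseparable in the limit even when its branch points stay apart, and the specialization argument breaks down; see \cite{AO01} for examples.

The general case was settled in 2025 by Christ, He, and Tyomkin \cite[Theorem~A]{CHT25}, and theirs is the only earlier proof that we know. They deduce the result from the irreducibility of the Severi varieties of $\PP^1\times\PP^1$. That in turn rests on their theory of tropicalization in families, on an algebraic version of Mikhalkin's correspondence theorem, on a lifting theorem, and on an analysis of wall-crossings between floor decomposed tropical curves with weighted edges.

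The proof below uses none of these four tools, and it makes no appeal to characteristic zero or to the irreducibility of $\CM_g$. Its subject is Hurwitz spaces only: the results of \cite{CHT25} on Severi varieties and tropical moduli spaces are neither used nor reproved.

\subsection{Main results}

Let $\CH_{g,d}$ be the stack of all coverings of $\PP^1$ of degree $d$ by smooth connected projective curves of genus $g$, inseparable ones included. We prove both of the irreducibility statements about coverings obtained in \cite{CHT25}.

\begin{ThmA}
Let $g\ge0$ and $d>1$. Over any algebraically closed field, $\CH_{g,d}$ is irreducible, and $H_{g,d}$ is non-empty and open in it. In particular, $H_{g,d}$ is non-empty and irreducible.
\end{ThmA}

We work in the stack $\Mbar=\Mbar_g(\PP^1,d)$ of stable maps. By a \emph{graph covering} we mean a connected curve obtained from $d$ copies of $\PP^1$ by gluing them in pairs at $d+g-1$ nodes, which lie over distinct points of the target (Definition~\ref{def:graph}). The irreducibility follows from the next two statements.

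\begin{ThmB}
The closure in $\Mbar$ of every irreducible component of $\CH_{g,d}$ contains a graph covering.
\end{ThmB}

\begin{ThmC}
Graph coverings are smooth points of $\Mbar$ and belong to the closure of $\CH_{g,d}$. They all lie on the same irreducible component of $\Mbar$.
\end{ThmC}

\subsection{The ideas of the proofs}

For Theorem~B, we equip the coverings $(C,f)$ in a given component with a second function $y$ of large degree $c$. The curves $(f,y)(C)\subset\PP^1\times\PP^1$ depend on at least $n=2c+2d+g-1$ parameters. Over a valued field, we can therefore pass one of them through $n$ points whose first coordinates have distinct residues and whose second coordinates have distinct valuations. Suppose that the limiting finite covering has $s\le d$ components. At most $2c+s$ of the $n$ points can specialize away from the intersections of these components. On the other hand, the genus leaves room for at most $s+g-1$ intersection points. Hence $2d+g-1-s\le s+g-1$. This forces $s=d$, so every component has degree one and inseparability cannot occur.

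For Theorem~C, we let two nodes on the same sheet collide. The limit has a contracted line joining three sheets, and it is still a smooth point of $\Mbar$. Separating the nodes along another of the three sheets slides an edge of the dual graph, and slides connect any two graphs.

Several of these ideas have earlier sources. Degenerating to a union of lines is Severi's strategy for plane curves, completed by Harris \cite{Har86}. The auxiliary function of degree prime to $d$, the use of point conditions to degenerate an arbitrary component, and the construction of simple coverings by smoothing nodes are taken from \cite{CHT25}. Our point conditions are a variant of the vertically stretched configurations of Brugall\'e and Mikhalkin \cite{BM08}. The genus count is an algebraic counterpart of their floor decomposition, with sheets for floors and nodes for bounded elevators; compare also the tropical dimension bounds of \cite{Mik05,Tyo13}. Graph coverings are familiar in characteristic zero (see, e.g., \cite[\S4]{Ara05}), as are smoothness statements like Lemma~\ref{lem:smooth} (see, e.g., \cite{Vak00}).

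What shortens the proof is the direct genus count, together with the decision to discard $y$ once the degeneration is found. The weights and multiplicities that have to be controlled in \cite{CHT25} disappear with $y$, and smoothness of $\Mbar$ does the work of both the lifting theorem and the tropical wall-crossing.

\subsection{Reading guide}

Section~\ref{sec:prelim} lists the standard facts that we quote and defines graph coverings. Sections~\ref{sec:degeneration} and~\ref{sec:graphs} prove Theorems~B and~C, and can be read in either order. The heart of the paper is Proposition~\ref{prop:count}. Section~\ref{sec:hurwitz} treats simplicity and deduces Theorem~A.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

We fix an algebraically closed field $k$ and integers $g\ge0$ and $d>1$. A \emph{covering} is a finite morphism of degree $d$ to $\PP^1$ from a smooth, projective, geometrically connected curve of genus $g$. We regard $H_{g,d}$ as a locus in the stack $\CH_{g,d}$. Irreducibility is unaffected by passing to coarse moduli spaces.

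The letter $F$ always denotes a finite extension of $k(\!(t)\!)$. We write $R$ for its valuation ring, $\pi$ for a uniformizer, and $\nu$ for the valuation with $\nu(\pi)=1$. The residue field of $R$ is $k$. Graphs may have multiple edges, but have no loops.

\subsection{Stable maps and deformations}

A map from a connected projective nodal curve is \emph{stable} if its automorphism group is finite. We use the following facts, all valid in any characteristic.

\begin{enumerate}
\item[(F1)] Stable maps of given genus and degree to a projective $k$-variety form a proper algebraic stack over $k$. A stable map over $F$ extends to a stable map over $R$ after a finite extension of $F$. See \cite[Theorem~2.8, \S2.3, \S2.5]{AO01}.

\item[(F2)] For a projective nodal curve $C$, the map from the deformation functor of $C$ to the product of the deformation functors of its nodes is formally smooth, and $uv=t$ is a versal deformation of a node. The stack $\CM_g$ of smooth curves (an Artin stack if $g\le1$) is smooth of pure dimension $3g-3$. See \cite[\S1]{DM69} and, for unstable curves, \cite[Deformation Problems; Moduli of Curves]{Stacks}.

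\item[(F3)] Let $\CC\to B$ be a smooth projective family of curves over a smooth variety, and let $S$ be a smooth projective variety. Every irreducible component of $\operatorname{Hom}_B(\CC,S\times B)$ through a $k$-point $\phi\colon\CC_b\to S$ has dimension at least $\dim B+\chi(\phi^*T_S)$. See \cite[Theorem~II.1.7]{Kol96}.
\end{enumerate}

The stack $\CH_{g,d}$ is the open substack of $\Mbar=\Mbar_g(\PP^1,d)$ where the source is smooth.

\subsection{Graph coverings}

\begin{defn}\label{def:graph}
Let $G$ be a connected graph with vertices $1,\dots,d$ and $d+g-1$ edges, and let $a=(a_e)$ be pairwise distinct points of $\AAA^1(k)$ indexed by the edges. Take copies $L_1,\dots,L_d$ of $\PP^1$. For every edge $e$ with ends $i$ and $j$, glue $a_e\in L_i$ to $a_e\in L_j$ to form a node. The identity maps of the $L_i$ define a finite morphism $f_{G,a}$ from the resulting curve to $\PP^1$. We call $f_{G,a}$ a \emph{graph covering} of type $G$.
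\end{defn}

The source of $f_{G,a}$ has arithmetic genus $(d+g-1)-d+1=g$, so $f_{G,a}$ is a point of $\Mbar$. Graph coverings exist for all $g$ and $d$. For example, one can take the graph $G_0$ in which the vertex $1$ is joined to the vertex $2$ by $g+1$ edges and to every other vertex by one edge.

\section{A degeneration result}\label{sec:degeneration}

This section proves Theorem~B. The degeneration is produced by the following auxiliary structure.

\begin{defn}\label{def:marking}
A \emph{stretched marking} of a covering $f\colon C\to\PP^1_F$ consists of a morphism $y\colon C\to\PP^1_F$ of some degree $c\ge1$ and points $z_1,\dots,z_n\in C(F)$, where $n=2c+2d+g-1$, such that
\begin{enumerate}
\item the values $f(z_i)$ lie in $R$ and have pairwise distinct residues in $k$;
\item the values $y(z_i)$ lie in $F^\times$ and have pairwise distinct valuations.
\end{enumerate}
\end{defn}

Both conditions are preserved by finite extensions of $F$.

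\begin{prop}\label{prop:count}
Suppose that a covering $f\colon C\to\PP^1_F$ has a stretched marking. Then, after a finite extension of $F$, it extends to a stable map over $R$ whose special fiber is a graph covering.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:count}}

Step 1: \emph{A finite model.} After extending $F$, we may assume that the zeros and poles of $y$ are $F$-rational and, by (F1), that $f$ extends to a stable map $\CC\to\PP^1_R$. The surface $\CC$ is normal, since it is a family of nodal curves with smooth generic fiber. Let $\CC\to X\to\PP^1_R$ be the Stein factorization. Then $X$ is normal, finite over $\PP^1_R$, and flat over $R$ with generic fiber $C$. The map $\CC\to X$ is surjective, and it is an isomorphism over the complement of finitely many closed points.

It follows that the special fiber $X_0$ is connected, generically reduced, and of degree $d$ over $\PP^1_k$. As a Cartier divisor on a normal surface it has no embedded points, so it is reduced. Let $X_1,\dots,X_s$ be its irreducible components. Each of them dominates $\PP^1_k$, and hence $s\le d$. Let $P$ be the set of points of $X_0$ that lie on at least two components.

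\smallskip
Step 2: \emph{An upper bound for $|P|$.} For a closed point $p\in X_0$, let $\delta_p$ be the colength of $\CO_{X_0,p}$ in its normalization. Let $g_j$ be the geometric genus of $X_j$. By flatness, $\chi(\CO_{X_0})=1-g$. Therefore,
\begin{equation}\label{eq:upper}
|P|\le\sum_p\delta_p=\sum_{j=1}^s(1-g_j)-(1-g)\le s+g-1.
\end{equation}

Step 3: \emph{A lower bound for $|P|$.} Every $z\in C(F)$ extends to a section of $X$ over $R$, which meets $X_0$ in a single point $\bar z$. By condition~(1), the points $\bar z_1,\dots,\bar z_n$ lie over distinct points of $\AAA^1(k)$. In particular, they are distinct. Set $\mu_j:=\ord_{X_j}(y)$, and discard an index $i$ if
\begin{itemize}
\item $\bar z_i=\bar z$ for some zero or pole $z$ of $y$, or
\item $\nu(y(z_i))\in\{\mu_1,\dots,\mu_s\}$.
\end{itemize}
The first rule discards at most $2c$ indices. By condition~(2), the second discards at most $s$.

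We claim that $\bar z_i\in P$ for every remaining index $i$. Suppose instead that $\bar z_i$ lies on only one component $X_j$. Since $X_0$ is reduced, $\ord_{X_j}(\pi)=1$, so $\pi^{-\mu_j}y$ has order zero along $X_j$. By the first rule, it also has order zero along every horizontal prime divisor through $\bar z_i$. As $X$ is normal, $\pi^{-\mu_j}y$ is a unit in $\CO_{X,\bar z_i}$. Restricting it to the section $z_i$ gives $\nu(y(z_i))=\mu_j$, contrary to the second rule. This proves the claim, and so
\begin{equation}\label{eq:lower}
|P|\ge|P\cap\{\bar z_1,\dots,\bar z_n\}|\ge n-2c-s=2d+g-1-s.
\end{equation}

Step 4: \emph{The case of equality.} Together, \eqref{eq:upper} and \eqref{eq:lower} give $s\ge d$. Thus $s=d$, and all the inequalities in \eqref{eq:upper} and \eqref{eq:lower} are equalities.

Since $s=d$, each $X_j\to\PP^1_k$ is finite of degree one, and hence an isomorphism. Equality in \eqref{eq:upper} shows that $|P|=d+g-1$, that $X_0$ is smooth outside $P$, and that $\delta_p=1$ for $p\in P$. At a point $p$ with $r$ branches, $\CO_{X_0,p}$ is contained in the ring of functions on the normalization that take the same value at the $r$ preimages of $p$, and this ring has colength $r-1$. For $p\in P$, we conclude that $r=2$ and that the two rings coincide, which means that $p$ is a node. Finally, equality in \eqref{eq:lower} shows that $P\subset\{\bar z_1,\dots,\bar z_n\}$, so the nodes lie over distinct points of $\AAA^1(k)$. Hence $X_0\to\PP^1_k$ is a graph covering, and $X\to\PP^1_R$ is the required stable map. \qed

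\subsection{An interpolation lemma}

\begin{lem}\label{lem:interpolation}
Every irreducible component $Z$ of $\CH_{g,d}$ has, for some $F$, an $F$-point that admits a stretched marking.
\end{lem}

\begin{proof}
Fix $c>2g$ prime to $d$, and set $n:=2c+2d+g-1$ and $S:=\PP^1\times\PP^1$.

\smallskip
Step 1: \emph{An $n$-dimensional family of curves in $S$.} Let $\CN$ be the stack of maps $\phi=(f,y)\colon C\to S$, where $(C,f)$ is a covering and $y$ has degree $c$. It is open in a stack of stable maps to $S$. Applying (F3) on smooth charts of $\CM_g$, we see that every component of $\CN$ has dimension at least
\[
3g-3+\chi(\phi^*T_S)=3g-3+(2d+1-g)+(2c+1-g)=n.
\]
The degree of $C\to\phi(C)$ divides both $c$ and $d$, so $\phi$ is the normalization of its image. Thus a point of $\CN$ is determined by the curve $\phi(C)$, and it has no non-trivial automorphisms, not even infinitesimal ones. In particular, $\CN$ is an algebraic space of finite type, so it has a dense open subscheme.

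Choose a $k$-point $(C,f)$ of $Z$ that lies on no other component of $\CH_{g,d}$. A line bundle of degree $c>2g$ on $C$ is generated by two general sections, so $(C,f)$ lifts to a point of $\CN$. An irreducible component of $\CN$ through this point maps into $Z$. Inside that component, choose an irreducible locally closed subvariety $W$ of dimension exactly $n$. It carries a family $\CC\to W$ with a map $\phi\colon\CC\to S$, and the integral curves $D_w:=\phi(\CC_w)$, for $w\in W(k)$, are pairwise distinct.

\smallskip
Step 2: \emph{The family passes through $n$ general points.} We claim that the evaluation map
\[
\ev\colon\CC\times_W\dots\times_W\CC\longrightarrow S^n\qquad(n\text{ factors})
\]
is dominant. Its source and target are irreducible of dimension $2n$, so it suffices to find one non-empty finite fiber.

Fix $w_0\in W(k)$ and set $W_0:=W$. For $i=1,\dots,n$, pick a point $w\ne w_0$ on each positive-dimensional component of $W_{i-1}$, and pick $p_i\in D_{w_0}$ outside the finitely many corresponding curves $D_w$. The closed subset $W_i:=\{w\in W_{i-1}\mid p_i\in D_w\}$ contains $w_0$ and, by induction, has dimension at most $n-i$. Thus $W_n$ is finite and non-empty, and so is $\ev^{-1}(p_1,\dots,p_n)$. This proves the claim. By Chevalley's theorem, the image of $\ev$ contains a dense open subset $U\subset S^n$.

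\smallskip
Step 3: \emph{The choice of the points.} Choose distinct $a_1,\dots,a_n\in k$. The set
\[
\prod_{i=1}^n\bigl(a_i+tk[\![t]\!]\bigr)\times\bigl(t^i+t^{i+1}k[\![t]\!]\bigr)
\]
is a product of infinite subsets of $k(\!(t)\!)$, so it is Zariski dense in $\AAA^{2n}_{k(\!(t)\!)}$. It therefore contains a $k(\!(t)\!)$-point of $U$. The fiber of $\ev$ over this point is non-empty and of finite type, and hence has a point over a finite extension $F$. Such a point gives an $F$-point of $Z$ with a stretched marking.
\end{proof}

\subsection{Proof of Theorem~B}

Given a component $Z$, take the $F$-point provided by Lemma~\ref{lem:interpolation}. By Proposition~\ref{prop:count}, it specializes in $\Mbar$ to a graph covering. \qed

\section{The combinatorics of graph coverings}\label{sec:graphs}

We turn to Theorem~C. In \S\ref{subsec:smooth} we check smoothness at graph coverings and at their simplest degenerations. In \S\ref{subsec:slide} we use these degenerations to change the graph.

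\subsection{A smoothness lemma}\label{subsec:smooth}

\begin{lem}\label{lem:smooth}
Let $f\colon C\to\PP^1$ be a $k$-point of $\Mbar$. Assume that every component of $C$ is a smooth rational curve that is either mapped isomorphically or contracted, and that the contracted components are pairwise disjoint. Then $f$ is a smooth point of $\Mbar$ and lies in the closure of $\CH_{g,d}$.
\end{lem}

\begin{proof}
Let $T_C$ be the sheaf of derivations of $\CO_C$. Its sections are the vector fields on the normalization that vanish at the preimages of the nodes. Let $Y\subset C$ be the reduced union of the nodes and the contracted components. By the assumptions, the image of $df\colon T_C\to f^*T_{\PP^1}$ consists exactly of the sections vanishing on $Y$. The cokernel is $f^*T_{\PP^1}|_Y\cong\CO_Y$, and $H^1(\CO_Y)=0$ because $Y$ is a disjoint union of points and projective lines. Since $H^1$ is right exact on a curve, the map
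\begin{equation}\label{eq:surj}
H^1(C,T_C)\longrightarrow H^1(C,f^*T_{\PP^1})
\end{equation}
is surjective.

Let $A'\to A$ be a surjection of local Artin $k$-algebras with residue field $k$ and one-dimensional kernel. Let $(C_A,f_A)$ be a deformation of $(C,f)$, and let $C_{A'}$ be any lift of $C_A$. As $\PP^1$ is smooth, $f_A$ lifts on each member of an affine open cover of $C_{A'}$. The differences of these lifts form a $1$-cocycle with values in $f^*T_{\PP^1}$, whose class is the obstruction to a global lift. Regluing $C_{A'}$ by a $1$-cocycle $\xi$ with values in $T_C$ changes the obstruction by $df(\xi)$. By the surjectivity of \eqref{eq:surj}, the map $f_A$ lifts after a suitable regluing.

Regluing does not change the deformations of the nodes. By (F2), the deformation functor of $(C,f)$ is therefore formally smooth over the product of the deformation functors of the nodes. Hence $\Mbar$ is smooth at $f$, and $f$ has a deformation over $k[\![t]\!]$ that smooths every node.
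\end{proof}

\subsection{The basic move}\label{subsec:slide}

Fix a graph $G$ as in Definition~\ref{def:graph}. The maps $f_{G,a}$ form a family over an irreducible base, namely an open subset of $\AAA^{d+g-1}$, and they are smooth points of $\Mbar$ by Lemma~\ref{lem:smooth}. So they all lie on one irreducible component of $\Mbar$ and on no other. Denote this component by $Z_G$.

Let $e$ and $e'$ be edges of $G$ with ends $\{i,j\}$ and $\{j,l\}$, where $i,j,l$ are distinct. To \emph{slide $e$ along $e'$} is to replace $e$ with an edge with ends $\{i,l\}$. The new graph is again connected and has no loops.

\begin{lem}\label{lem:slide}
If $G'$ is obtained from $G$ by a slide, then $Z_G=Z_{G'}$.
\end{lem}

\begin{proof}
Fix distinct values for all coordinates of $a$ except $a_e$, and set $b:=a_{e'}$. Let $a_e$ vary in $T:=\AAA^1\setminus\{a_{e''}\mid e''\ne e,e'\}$. Each edge of $G$ defines a section of $L_r\times T\to T$ for each of its two ends $r$. These sections are disjoint, except that the sections of $e$ and $e'$ in $L_j\times T$ cross transversally at $(b,b)$. Blow up this point. The sections become disjoint and stay in the smooth locus over $T$, so gluing them in pairs gives a family of stable maps over $T$.

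The fibers over $T\setminus\{b\}$ are graph coverings of type $G$. In the fiber $f_b$ over $b$, the nodes corresponding to $e$ and $e'$ are replaced by a contracted line, which meets each of $L_i,L_j,L_l$ at the point $b$ of that sheet. The other nodes are unchanged.

The same construction applies to $G'$, with the roles of $j$ and $l$ exchanged. It has the same fiber over $b$, because any two ordered triples of distinct points on a line are projectively equivalent. Thus $f_b\in Z_G\cap Z_{G'}$. By Lemma~\ref{lem:smooth}, $f_b$ lies on only one component of $\Mbar$.
\end{proof}

\subsection{Proof of Theorem~C}

The first assertion is a case of Lemma~\ref{lem:smooth}. For the second, by Lemma~\ref{lem:slide}, it suffices to transform any graph $G$ into $G_0$ by slides.

Suppose that some edge does not contain the vertex $1$. Since $G$ is connected, there is such an edge $\{i,j\}$ with $j$ adjacent to $1$. Sliding it along $\{j,1\}$ turns it into $\{i,1\}$. Repeating this, we arrange that every edge contains $1$. By connectedness, every other vertex is then adjacent to $1$.

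Now suppose that some $j>2$ is joined to $1$ by at least two edges. Slide one of them along $\{1,2\}$ to obtain $\{j,2\}$, and slide the result along a remaining edge $\{j,1\}$ to obtain $\{1,2\}$. Repeating this, we arrive at $G_0$. \qed

\section{Irreducibility of Hurwitz spaces}\label{sec:hurwitz}

\subsection{Simple coverings}

Consider the following conditions on a stable map $f\colon C\to\PP^1$ of degree $d$ over an algebraically closed field:
\begin{enumerate}
\item[(S1)] $\Omega_{C/\PP^1}$ has length at most $2$ at every closed point of $C$;
\item[(S2)] the fiber of $f$ over every closed point has at least $d-1$ points.
\end{enumerate}
Condition (S1) implies that $f$ is finite and generically \'etale. If $C$ is smooth, then (S2) says that each fiber has at most one ramification point, of local degree $2$. At such a point, the length of $\Omega_{C/\PP^1}$ is $1$ if the characteristic is not $2$, and at least $2$ otherwise. So in every characteristic, a covering is simple if and only if it satisfies (S1) and (S2).

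\begin{lem}\label{lem:open}
Conditions \textup{(S1)} and \textup{(S2)} define an open substack $\CU\subset\Mbar$ that contains all graph coverings.
\end{lem}

\begin{proof}
Let $f\colon\CC\to\PP^1_B$ be a family of stable maps over a $k$-scheme $B$ of finite type. By Nakayama's lemma, a finitely generated module $N$ over a Noetherian local ring with maximal ideal $\mathfrak m$ has length at most $2$ if and only if $N/\mathfrak m^3N$ does. For the stalks of the sheaves $\Omega_{\CC_b/\PP^1}$, these quotients are the geometric fibers of a coherent sheaf on $\CC$, namely the sheaf of relative principal parts $\mathcal P^2_{\CC/B}(\Omega_{\CC/\PP^1_B})$. Hence (S1) fails on a closed subset of $\CC$, whose image in $B$ is closed.

Over the complement of this image, $f$ is finite, and it is flat by the fiberwise criterion. The number of geometric points in the fibers of a finite flat morphism is lower semicontinuous \cite[15.5.1]{EGA}. So, after shrinking $B$ to this complement, (S2) fails on a closed subset of $\PP^1_B$, whose image in $B$ is again closed. This proves that $\CU$ is open.

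A graph covering satisfies (S2) because its nodes lie over distinct points, and it is \'etale away from the nodes. Near a node it is given by $u(u-x)=0$, where $x$ is a local coordinate on $\PP^1$. The stalk of the sheaf of relative differentials there is
\[
k[\![x,u]\!]/\bigl(u(u-x),\,2u-x\bigr)\cong k[u]/(u^2),
\]
which has length $2$ in every characteristic. So (S1) holds as well.
\end{proof}

\subsection{Proof of Theorem~A}

By Theorem~C, exactly one irreducible component $Z_0$ of $\Mbar$ contains a graph covering. Let $Z$ be any irreducible component of $\CH_{g,d}$. Since $\CH_{g,d}$ is open in $\Mbar$, the closure of $Z$ is a component of $\Mbar$, and by Theorem~B it is $Z_0$. Thus $Z=Z_0\cap\CH_{g,d}$, and $\CH_{g,d}$ has at most one component.

By Lemma~\ref{lem:open}, the locus $H_{g,d}=\CU\cap\CH_{g,d}$ is open in $\CH_{g,d}$. It is non-empty, because the open substack $\CU$ contains a graph covering, and this lies in the closure of $\CH_{g,d}$ by Theorem~C. Therefore, both $\CH_{g,d}$ and $H_{g,d}$ are non-empty and irreducible. \qed

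\begin{rem}
For $d>2g$, the forgetful map $\CH_{g,d}\to\CM_g$ is surjective. So the argument also proves the theorem of Deligne and Mumford \cite{DM69} that $\CM_g$ is irreducible in every characteristic. The first proof of that theorem without reduction to characteristic zero was given in \cite{CHT23}.
\end{rem}

\end{document}
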